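\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DG}[1]{\mathbb D_{#1}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}

\title{On special plane curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

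\begin{document}

\begin{abstract}
We study the dihedral quotients $\DG{2n}$ of the fundamental group of an
irreducible plane curve of degree $2m$ with simple singularities. If $n$ is a
prime, then $n\le m^2-m+1$. The value $n=m^2-m+1$ occurs for each~$m$, for an
explicit curve whose double plane has maximal Picard number. For $m\ge4$, no
other curve realizes a prime exceeding about three quarters of this bound.
For arbitrary~$n$, we obtain bounds linear in the degree, unless the total
Milnor number of the curve is close to the maximum.
\end{abstract}

\maketitle

\section{Introduction}

A reduced curve $D\subset\PP^2$ over~$\C$ is \emph{simple} if its
singularities are of type $\bA$, $\bD$, or~$\bE$. An irreducible curve is
\emph{$\DG{2n}$-special} if $\pi_1(\PP^2\smallsetminus D)$ maps onto the
dihedral group of order $2n\ge6$. In this case, $n$ is odd and the degree
$d=2m$ is even. The total Milnor number of a simple curve of degree~$2m$ is
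subject to Persson's inequality~\cite{Persson}
\begin{equation}\label{eq.Persson}
\mu(D)\le3m(m-1)+1,
\end{equation}
and the curves attaining it are called \emph{maximizing}.

The theory of plane sextics is organized around these two notions,
see~\cite{ACC}. By Degtyarev~\cite{degt.Oka}, a special sextic has $n=3$, $5$,
or~$7$. The proof of this fact for simple sextics, like the description of
their splitting curves in~\cite{ACC,Shimada}, depends on the double plane
being a $K3$-surface.

In higher degrees, there are existence criteria for dihedral coverings
(Tokunaga~\cite{Tokunaga}, see also~\cite{ACT}) and a structure theory
(Catanese and Perroni~\cite{CP}). As to the size of the group, a prime
$n\ge5$ requires a singular point of type $\bA_{kn-1}$, so that
$n\le\mu(D)+1\le3m(m-1)+2$. I know of no better general bound in the
literature. In this paper, we extend the inequality $n\le7$ for primes to all
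degrees, classify the curves that come close to the bound, and relate the size
of~$n$ to~\eqref{eq.Persson}.

\subsection{Principal results}
For $m\ge2$, let $n_m:=m^2-m+1$ and consider the curve $B_m$ given by
\begin{equation}\label{eq.Bm}
a^2+b^2+c^2-2(ab+bc+ca)=0,
\end{equation}
where $a:=x^{m-1}y$, $b:=y^{m-1}z$, and $c:=z^{m-1}x$. Thus, $B_2$ is
Zariski's three-cuspidal quartic and $B_3$ is a sextic with the set of
singularities~$3\bA_6$.

\begin{theorem}\label{th.curves}
The curve $B_m$ is irreducible, of degree~$2m$, and $\DG{2n_m}$-special. Its
set of singularities is $3\bA_{m(m-1)}$, so that $\mu(B_m)$ is one less than
the bound~\eqref{eq.Persson}. The minimal resolution of the double plane
ramified at~$B_m$ has maximal Picard number, $\rho=h^{1,1}$.
\end{theorem}

\begin{theorem}\label{th.prime}
Let $D$ be a simple $\DG{2p}$-special curve of degree $2m\ge6$, where $p$ is a
prime. Then $p\le n_m$. If $m\ge4$ and
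\begin{equation}\label{eq.range}
4(p-1)>3m(m-1)+1,
\end{equation}
then $p=n_m$ and $D$ is projectively equivalent to~$B_m$.
\end{theorem}

For example, there is exactly one simple $\DG{26}$-special octic, and no
simple octic is $\DG{22}$-special. Nothing is assumed in
Theorem~\ref{th.prime} about the number or position of the singular points:
the group alone determines the equation.

The next two theorems apply to composite~$n$ as well. Note that the right hand
side of~\eqref{eq.Persson} is $\frac34d^2+O(d)$.

\begin{theorem}\label{th.linear}
For each $\eps>0$, there is a constant $C(\eps)$ such that every simple
$\DG{2n}$-special curve $D$ of degree~$d$ with $\mu(D)\le(\frac23-\eps)d^2$
has $n\le C(\eps)d$.
\end{theorem}

Let $X$ be the double plane ramified at~$D$, and let $\cK:=\Tors\Cl X$ be the
torsion of its group of Weil divisor classes. The curve is $\DG{2n}$-special if
and only if $\cK$ has an element of order~$n$, see Lemma~\ref{lem.K}. A
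singular point is called \emph{inner} for a subgroup $\cG\subset\cK$ if some
class in~$\cG$ is not Cartier at this point.

\begin{theorem}\label{th.few}
There are constants $C$ and $C(\eps)$, $\eps>0$, with the following property.
Let $D$ be an irreducible simple curve of even degree~$d\ge4$, and let
$\cG\subset\cK$ be a subgroup with $s$ inner points. Then
\begin{enumerate}
\item $|\cG|\le C^sd^2$;
\item $|\cG|\le C(\eps)^sd$ whenever $\mu(D)\le(\frac34-\eps)d^2$.
\end{enumerate}
\end{theorem}

In other words, for a bounded number of singular points, torsion that grows
faster than the degree forces the curves to be asymptotically maximizing.

\begin{remark}
The curves $B_m$ show that both the exponent~$2$ and the constant $\frac34$ in
Theorem~\ref{th.few} are optimal. The linear growth in
Theorem~\ref{th.linear} is optimal too: for $m$ odd and generic forms $g$, $h$
of degrees $m$, $2$, the curve $g^2+h^m=0$ is $\DG{2m}$-special,
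see~\cite{Oka}, and has $\mu<\frac12d^2$.

Two questions remain open. I have not proved that $n\le n_m$ for
composite~$n$, and I do not know whether $\frac23$ can be replaced with
$\frac34$ in Theorem~\ref{th.linear}.
\end{remark}

\subsection{The idea}
Following Schwarzenberger~\cite{Schw}, we push a class $L\in\cK$ forward to a
rank~$2$ bundle on the plane; in connection with dihedral coverings, these
bundles appear in~\cite{CP,Shirane}. If the local classes of~$L$ are small,
the bundle is unstable and gives rise to a splitting curve of small degree.
This is our substitute for the Riemann--Roch theorem on a $K3$-surface.
Intersecting the splitting curve with~$D$, we obtain an inequality valid for
\emph{all} $L$ that are Cartier away from the type~$\bA$ points.

The second ingredient is a bound on the number of linear relations among
splitting curves of small degree. We show that two independent relations force
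$\mu(D)\ge(\frac34-o(1))d^2$ and that three are impossible. Here, $\frac34$
arises as the inverse of Gr\"unbaum's projection constant~$\frac43$, which
happens to match~\eqref{eq.Persson}. It remains to count the small classes.
The pigeonhole and Fourier arguments used at this point resemble those of
Hindry and Silverman~\cite{HS} for elliptic curves.

Pulling back a conic inscribed in the coordinate triangle is an old device.
With $(a,b,c)=(x^m,y^m,z^m)$, equation~\eqref{eq.Bm} gives the curves of
Persson~\cite{Persson} and Hirano~\cite{Hirano}, see
also~\cite{Cogolludo,DP}. We use instead the monomials of Klein's curve.

\subsection{Contents of the paper}
In \S\ref{S.surface}, we establish the local estimates and construct the
splitting curves. The relations among these curves are the subject of
\S\ref{S.relations}. The four theorems are proved in \S\ref{S.proofs}; the
first two depend on \S\ref{S.surface} only.

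\section{The covering surface}\label{S.surface}

This section leads to Proposition~\ref{prop.split}, on which all our bounds
rest. From now on, $D=\{f=0\}$ is an irreducible simple curve of degree
$2m\ge4$ and $\mu:=\mu(D)$.

\subsection{Terminology and notation}
Let $\pi\colon X=\{w^2=f\}\to\PP^2$ be the double plane and $\tau$ its deck
translation. Denote by~$H$ the pull-back of a line and by $R=\{w=0\}$ the
ramification curve, so that $H^2=2$ and $R\sim mH$. We identify the points
of~$R$ with those of~$D$. The surface~$X$ has Du Val singularities of the same
types as~$D$; hence, Weil divisors have rational intersection indices, both
local and global. The minimal resolution of~$X$ is simply connected and has
$h^{1,1}=3m(m-1)+2$, see~\cite{Persson}.

\begin{lemma}\label{lem.K}
The group $\cK$ has odd order. For $n\ge3$, the curve $D$ is
$\DG{2n}$-special if and only if $\cK$ has an element of order~$n$.
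\end{lemma}

\begin{proof}
Let $X^\circ$ be the smooth part of~$X$. The quotient of
$\pi_1(\PP^2\smallsetminus D)$ by the square of a meridian is
$\pi_1(X^\circ)\rtimes\Z/2$. Any epimorphism onto $\DG{2n}$ factors through
this quotient, as a meridian normally generates the group and hence goes to a
reflection. All invertible functions on~$X^\circ$ are constant. By Kummer
theory, $\cK=\Tors\Pic X^\circ$ is the group of characters
of~$\pi_1(X^\circ)$ of finite order.

For $L\in\cK$, the class $L+\tau L$ is both torsion and a multiple of~$H$;
hence, $\tau L=-L$. It follows that a character of order~$n$ extends to an
epimorphism onto~$\DG{2n}$, and conversely. For $n=2$, there is no such
epimorphism, since $H_1(\PP^2\smallsetminus D)$ is cyclic.
\end{proof}

An irreducible curve $\Gamma\subset X$ is \emph{splitting} if
$\tau\Gamma\ne\Gamma$. Such a curve is mapped birationally onto a plane curve
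of degree $\deg\Gamma:=\Gamma\cdot H$, and one has
\[
\Gamma+\tau\Gamma\sim(\deg\Gamma)H,\qquad \Gamma\cdot R=m\deg\Gamma.
\]

\subsection{Local intersection indices}\label{s.local}
Let $P$ be a singular point of~$D$, with Milnor number~$\mu_P$. There is a
quotient map $\sigma\colon(\C^2,0)\to(X,P)$ by a finite group
$G\subset\mathrm{SL}(2,\C)$, and $\pi\circ\sigma$ is the quotient map by an
index~$2$ extension of~$G$ generated by reflections of order~$2$,
see~\cite{Bannai}. Each reflection covers~$\tau$, and $\sigma^*R$ is the
reduced union of the mirrors. The basic invariants, of degrees $d_1\le d_2$,
are local coordinates on the plane. The degrees are as follows:
\[
\begin{array}{c|ccccc}
P&\bA_{N-1}&\bD_k&\bE_6&\bE_7&\bE_8\\\hline
(d_1,d_2)&(2,N)&(4,2k-4)&(6,8)&(8,12)&(12,20)
\end{array}
\]
One has $|G|=\frac12d_1d_2$, and the number of mirrors is $r=d_1+d_2-2$. Let
$M_P:=r^2/|G|$. From the table,
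\begin{equation}\label{eq.table}
M_P\le\mu_P+1,\qquad r\le4\mu_P,\qquad d_2/r\ge\tfrac23,
\end{equation}
and $r=d_2=|G|=N$ for a point of type~$\bA_{N-1}$.

Let $Z$ be an effective divisor not containing~$R$, and let $k$ be the
multiplicity of $\sigma^*Z$ at the origin. Put
\[
c_P(Z):=kr/|G|,\qquad e_P(Z):=(Z\cdot R)_P-c_P(Z).
\]
Then $|G|\,e_P(Z)\ge0$ is the intersection index of the strict transforms of
$\sigma^*Z$ and $\sigma^*R$ in the blow-up of the origin.

\begin{lemma}\label{lem.self}
Let $\Gamma$ be a splitting curve. At a smooth point $P\in D$, one has
$(\Gamma\cdot\tau\Gamma)_P\ge(\Gamma\cdot R)_P$. At a singular point,
\[
(\Gamma\cdot\tau\Gamma)_P\ge\frac{c_P(\Gamma)^2}{M_P}+e_P(\Gamma)
 \ge\frac{(\Gamma\cdot R)_P}{4\mu_P}.
\]
\end{lemma}

\begin{proof}
For a germ $h(u,v)$, the ideal $(h(u,v),h(u,-v))$ is contained in $(h,v)$.
Thus, a curve meets its image under a reflection with at least the index with
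which it meets the mirror. This is the first statement.

At a singular point, the origin contributes $k^2$ to
$\sigma^*\Gamma\cdot\sigma^*\tau\Gamma$. After the blow-up, the mirrors are
disjoint, and $\sigma^*\tau\Gamma$ is the image of $\sigma^*\Gamma$ under each
of the reflections. Hence, the strict transforms contribute at least
$|G|\,e_P(\Gamma)$. It remains to notice that
$c_P^2/M_P=k^2/|G|\ge k/|G|=c_P/r$ and use~\eqref{eq.table}.
\end{proof}

\begin{lemma}\label{lem.two}
Let $Z$, $Z'$ be sums of splitting curves such that $\pi_*Z$ and $\pi_*Z'$
have no common component. Then, at each singular point $P$ of~$D$,
\[
(\pi_*Z\cdot\pi_*Z')_P\ge\frac{d_2}r\min\{c_P(Z),c_P(Z')\}.
\]
\end{lemma}

\begin{proof}
Since $c_P$ is additive, it suffices to consider two branches
$\gamma$, $\gamma'$. Let $Y$ be the smooth plane germ defined by the invariant
of degree~$d_2$. By the projection formula,
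$\pi_*\gamma\cdot Y\ge kd_2/|G|=(d_2/r)c_P(\gamma)$, and similarly
for~$\gamma'$. The intersection index of two plane branches is not less than
the smaller of their intersection indices with a smooth germ.
\end{proof}

If $P$ is of type $\bA_{N-1}$, we write $N_P:=N$, identify the local class
group with $\frac1N\Z/\Z$, and denote by $\chi_P(Z)\in\R/\Z$ the local class
of~$Z$. In the eigencoordinates of~$G$, the curve $\sigma^*Z$ has an equation
consisting of monomials $u^iv^j$ with $(i-j)/N=\chi_P(Z)\bmod\Z$. Therefore,
\begin{equation}\label{eq.class}
(Z\cdot R)_P\ge c_P(Z)\ge N_P\|\chi_P(Z)\|,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Note also that
$\sum N_P\le2\mu\le6m^2$.

\subsection{Splitting curves from torsion classes}
Let $\cK'\subset\cK$ be the subgroup of the classes that are Cartier at all
points of types $\bD$ and~$\bE$. Since $|\cK|$ is odd, this condition matters
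only at the points of type~$\bE_6$, whose local class group is~$\Z/3$. In
particular, $3\cK\subset\cK'$. For $L\in\cK'$, define
\[
\ell(L):=\sum N_P\|\chi_P(L)\|,\qquad
\nu(L):=\sum N_P\|\chi_P(L)\|^2,\qquad
q(L):=\tfrac12(\ell-\nu),
\]
the summation running over the points of type~$\bA$.

\begin{proposition}\label{prop.split}
Let $L\in\cK'$, $L\ne0$. Then $\ell$, $\nu$, $q$ are positive integers, and
\begin{equation}\label{eq.main}
q\ge m-1,\qquad \ell^2\ge2m^2\nu.
\end{equation}
If $4q<m^2$, there is an integer $t$ with $1\le t<\frac12m$ and $t(m-t)\le q$
and an effective divisor $Z\sim L+tH$ that has no common component
with~$\tau Z$.
\end{proposition}

\begin{proof}
The sheaf $\cE:=\pi_*\cO_X(L)$ is reflexive, hence locally free, of rank~$2$.
In the Riemann--Roch formula for Weil divisors~\cite[Theorem~9.1]{Reid}, the
class $j/N$, $0\le j<N$, at a point of type $\bA_{N-1}$ contributes
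$-j(N-j)/2N$. Since $L$ is numerically trivial, this gives us
$\chi(\cE(t))=\chi(\cO_X(tH))-q$ for all~$t$. Comparing with
$\pi_*\cO_X=\cO\oplus\cO(-m)$, we conclude that $c_1(\cE)=-m$ and
$c_2(\cE)=q$. Hence, $q$ is an integer, and so are $\ell$ and $\nu=\ell-2q$.

Assume that $4q<m^2$. A semistable rank~$2$ bundle on~$\PP^2$ has
$c_1^2\le4c_2$ (the Schwarzenberger--Bogomolov inequality, see~\cite{Schw}).
Hence, the least $t$ such that $H^0(\cE(t))\ne0$ is less than~$\frac12m$. A
nonzero section of $\cE(t)$ has isolated zeros, so that
$c_2(\cE(t))=q-t(m-t)\ge0$. This section defines an effective divisor
$Z\sim L+tH$, and $t\ge1$ because $L\ne0$. By the minimality of~$t$, the
divisor $Z$ contains no pull-back of a plane curve; nor does it contain~$R$,
as $Z\cdot H=2t<R\cdot H$. Thus, $Z$ and $\tau Z$ have no common component.

By~\eqref{eq.class}, we have $2mt=Z\cdot R\ge\ell$. The function $u(m-u)$
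increases for $u\le\frac12m$. Therefore, $q\ge u(m-u)$ for both $u=1$ and
$u=\ell/2m$. If $4q\ge m^2$, the inequality $q\ge u(m-u)$ holds for all
real~$u$. In either case, these two values of~$u$ give~\eqref{eq.main}.
\end{proof}

\section{Relations among splitting curves}\label{S.relations}

Here, we show that the divisors given by Proposition~\ref{prop.split} for the
classes with small~$\ell$ generate a group of rank at most two. The outcome is
Corollary~\ref{cor.count}.

\subsection{The projection constant}
The second statement of the next lemma is equivalent to the upper bound in
Gr\"unbaum's conjecture, proved by Chalmers and Lewicki~\cite{CL}. The short
proof below is adapted from~\cite{BC,DL}.

\begin{lemma}\label{lem.Grunbaum}
Let $\Pi$ be the matrix of an orthogonal projection of rank~$k$ in a real
Euclidean space, and let $a_i\ge0$. Then
$\sum_{i,j}a_ia_j|\Pi_{ij}|\le\sqrt k\sum a_i^2$. If $k=2$, the factor
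$\sqrt2$ can be replaced with~$\frac43$.
\end{lemma}

\begin{proof}
The first statement is the Cauchy--Schwarz inequality, as
$\sum\Pi_{ij}^2=k$. Let $k=2$. Take an orthonormal basis $u,u'$ for the image
and write $u_j+\mathrm iu'_j=r_je^{\mathrm i\phi_j}$. Then
\[
\Pi_{ij}=r_ir_j\cos(\phi_i-\phi_j),\qquad
\sum r_j^2=2,\qquad \sum r_j^2e^{2\mathrm i\phi_j}=0.
\]
For $0\le t\le1$, one has $(t-\frac12)^2\ge\frac49(t^2-\frac14)^2$. With
$t=|\cos\phi|$, this becomes
\[
|\cos\phi|\le\tfrac23+\tfrac7{18}\cos2\phi-\tfrac1{18}\cos4\phi.
\]
Hence, the sum in question is at most
$\frac23|s_0|^2+\frac7{18}|s_2|^2-\frac1{18}|s_4|^2$, where
$s_h:=\sum a_jr_je^{h\mathrm i\phi_j}$. The vectors $(r_j)$ and
$(r_je^{2\mathrm i\phi_j})$ are orthogonal and have square~$2$. By Bessel's
inequality, $|s_0|^2+|s_2|^2\le2\sum a_j^2$.
\end{proof}

\subsection{The number of relations}
We use $\equiv$ for the numerical equivalence. All constants implied by the
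symbol $O$ are absolute.

\begin{proposition}\label{prop.relations}
Let $0<\eta\le10^{-3}$, and let $\Gamma_i$ be finitely many splitting curves
with distinct images in~$\PP^2$ and $\sum\deg\Gamma_i\le\eta m$. Let $W$ be
the space of real vectors $(w_i)$ such that
$\sum w_i(\Gamma_i-\tau\Gamma_i)\equiv0$.
\begin{enumerate}
\item If $\dim W\ge2$, then $\mu/m^2\ge3-O(\eta^{1/3})$.
\item If $\dim W\ge3$, then $\mu/m^2\ge2\sqrt3-O(\eta^{1/3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta_i:=\deg\Gamma_i$ and
$\theta_i:=(\Gamma_i\cdot\tau\Gamma_i)/\delta_i^2$. Since $\Gamma_i$
meets~$R$, we have $\theta_i>0$. First, we prove that
\begin{equation}\label{eq.theta}
\sum\theta_i^{-1}\le\mu/m^2+O(\eta^{1/3}).
\end{equation}

Put $\lambda:=\eta^{-1/3}$ and call a singular point $P$ \emph{large} if
$\mu_P\ge\lambda$. Assign each large point to one index~$i$ for which
$c_P(\Gamma_i)$ is maximal, and let $M_i$ be the sum of $M_P$ over the points
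assigned to~$i$. By~\eqref{eq.table}, $\sum M_i\le(1+\lambda^{-1})\mu$.

Fix $i$ and write $m\delta_i=\Gamma_i\cdot R=I_1+I_2+I_3$. Here, $I_1$ is the
sum of $c_P(\Gamma_i)$ over the points assigned to~$i$, and $I_2$ is the
similar sum over the other large points. The remainder $I_3$ consists of the
terms $e_P(\Gamma_i)$ at the large points and the full local indices at all
other points of~$D$. By Lemma~\ref{lem.self} and the Cauchy--Schwarz
inequality,
\[
I_1^2\le M_i\theta_i\delta_i^2,\qquad I_3\le4\lambda\theta_i\delta_i^2.
\]
At a point assigned to $j\ne i$, Lemma~\ref{lem.two} gives us
$c_P(\Gamma_i)\le\frac32(\pi_*\Gamma_i\cdot\pi_*\Gamma_j)_P$. By B\'ezout's
theorem, $I_2\le\frac32\eta m\delta_i$. Dividing by $m\delta_i$, we arrive at
\[
1-\tfrac32\eta\le\frac{\sqrt{M_i\theta_i}}m+\frac{4\lambda\theta_i\delta_i}m.
\]
If the last term is at least $\lambda^{-1}$, then
$\theta_i^{-1}\le4\lambda^2\delta_i/m$; together, such indices contribute at
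most $4\lambda^2\eta=4\eta^{1/3}$ to the sum in~\eqref{eq.theta}. For each
other index, we have
$\theta_i^{-1}\le(1-\frac32\eta-\lambda^{-1})^{-2}M_i/m^2$. This
proves~\eqref{eq.theta}.

Next, $\Gamma_i\cdot\Gamma_j+\Gamma_i\cdot\tau\Gamma_j=\delta_i\delta_j$, and
both terms are nonnegative if $i\ne j$. Hence, for $i\ne j$,
\[
\Gamma_i\cdot(\Gamma_i-\tau\Gamma_i)=(1-2\theta_i)\delta_i^2,\qquad
\Gamma_i\cdot(\Gamma_j-\tau\Gamma_j)=S_{ij}\delta_i\delta_j,
\]
where $|S_{ij}|\le1$. Put $S_{ii}:=1$ and $a_i:=\theta_i^{-1/2}$. Given
$(w_i)\in W$, let $u_i:=\delta_iw_i/a_i$. Intersecting the relation
with~$\Gamma_i$, we obtain
\[
2u_i=\sum\nolimits_ja_iS_{ij}a_ju_j.
\]
Let $\Pi$ be the orthogonal projection to a $k$-dimensional space of such
vectors~$u$. Multiply the last equation by~$u_i$ and sum over~$i$ and over an
orthonormal basis. The result is $2k\le\sum a_ia_j|\Pi_{ij}|$. By
Lemma~\ref{lem.Grunbaum}, $\sum\theta_i^{-1}\ge3$ if $k=2$, and
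$\sum\theta_i^{-1}\ge2\sqrt3$ if $k=3$. Both statements follow
from~\eqref{eq.theta}.
\end{proof}

\begin{corollary}\label{cor.count}
Let $\cK'(\eta):=\{L\in\cK'\mid\ell(L)\le\eta m^2\}$. There are positive
constants $\eta_0$ and $\eta(\eps)$, $\eps>0$, such that
\begin{enumerate}
\item $|\cK'(\eta_0)|\le(3m)^2$;
\item $|\cK'(\eta(\eps))|\le3m$ whenever $\mu\le(\frac34-\eps)(2m)^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\eta$ be small and $0\ne L\in\cK'(\eta)$. Then $q\le\frac12\eta m^2$, and
Proposition~\ref{prop.split} gives us a sum $Z\sim L+tH$ of splitting curves
with $t\le2q/m\le\eta m$. Let $\varphi(L):=Z-\tau Z$ and $\varphi(0):=0$. The
divisor $\varphi(L)$ has class~$2L$. Thus, it is numerically trivial, and the
map $\varphi$ is injective by Lemma~\ref{lem.K}.

Any three of the divisors $\varphi(L)$ involve plane curves of total degree at
most $6\eta m$. Since $\mu/m^2<3<2\sqrt3$, Proposition~\ref{prop.relations}
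shows that, for $\eta$ less than an absolute constant, the $\varphi(L)$ span a
real space of divisors of dimension $k\le2$. Under the hypothesis of~(2), and
for $\eta$ small in terms of~$\eps$, we have $k\le1$.

Equip this space with the norm
$\sum w_i(\Gamma_i-\tau\Gamma_i)\mapsto\sum|w_i|\deg\Gamma_i$. The points
$\varphi(L)$ have norm at most $2\eta m\le m$, and their pairwise distances
are at least~$1$. Comparing the volumes of balls, we conclude that their
number is at most $(2m+1)^k$.
\end{proof}

\section{Proofs}\label{S.proofs}

The first two proofs are explicit computations with three splitting lines. The
last two reduce to Corollary~\ref{cor.count}.

\subsection{Proof of Theorem~\ref{th.curves}}
Let $n:=n_m$, and let $f$ be the polynomial~\eqref{eq.Bm}. It is invariant
under the cyclic permutations of $x,y,z$, and
\begin{equation}\label{eq.g}
f=g_1^2-4ab=g_2^2-4ac,\qquad g_1:=a+b-c,\quad g_2:=b-a-c.
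\end{equation}
On the torus $xyz\ne0$, the map $(a:b:c)$ is an isogeny. Hence, in this torus,
$B_m$ is an \'etale pull-back of a smooth conic. The curve meets the
coordinate triangle only at the vertices
\[
P_1=(0:1:0),\qquad P_2=(1:0:0),\qquad P_3=(0:0:1).
\]
In the chart $z=1$, the functions $y$ and $u:=-g_1=x-y^{m-1}-x^{m-1}y$ are
local coordinates at~$P_3$. Give them weights $2$ and~$n$. Since $n>2(m-1)$,
we have $x=y^{m-1}+\ldots$ and
\[
f=u^2-4x^{m-1}y^m=u^2-4y^n+\ldots,
\]
the dots standing for terms of higher weight. Thus, the set of singularities
is $3\bA_{n-1}$. As $n$ is odd, all points of~$B_m$ are unibranch, and the
curve is irreducible.

Consider the splitting curves
\[
\Gamma_x=\{x=0,\ w=b\},\quad
\Gamma_y=\{y=0,\ w=-c\},\quad
\Gamma_z=\{z=0,\ w=-a\}.
\]
By~\eqref{eq.g}, the divisors of $w-g_1$ and $w-g_2$ are, respectively,
\begin{equation}\label{eq.div}
(m-1)\Gamma_x+m\Gamma_y+\tau\Gamma_z\sim mH,\qquad
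m\Gamma_x+\Gamma_y+(m-1)\Gamma_z\sim mH.
\end{equation}
In terms of the classes $L:=\Gamma_x+\Gamma_y-H$ and
$L':=\Gamma_x+\Gamma_z-H$, these relations read $L'=mL$ and $L+(m-1)L'=0$.
Hence, $nL=0$. The curve $\Gamma_y$ misses~$P_1$, whereas
$(\Gamma_x\cdot R)_{P_1}=1$. In the notation of \S\ref{s.local}, the germ
$\sigma^*\Gamma_x$ is smooth, so that $\chi_{P_1}(L)=\pm1/n$. Therefore, $L$
has order~$n$, and Lemma~\ref{lem.K} applies.

Finally, $n\Gamma_x$ is a Cartier divisor, and its square is an integer. If
$\Gamma_x$ were numerically proportional to~$H$, we would have
$\Gamma_x\equiv\frac12H$ and this square would be $\frac12n^2$. Thus,
$\Gamma_x$, $H$, and the exceptional curves are independent on the resolution,
and $\rho\ge\mu+2=h^{1,1}$.
\qed

\subsection{Proof of Theorem~\ref{th.prime}}
If \eqref{eq.range} fails, then $p\le\frac14(3n_m+2)<n_m$. Thus, we
assume~\eqref{eq.range}; in particular, $p\ge7$. By Lemma~\ref{lem.K}, there
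is a class $L\in\cK'$ of order~$p$.

\subsubsection*{The local classes}
Each inner point $P$ for~$L$ has $N_P=k_Pp$, $k_P\in\Z$. Let
$\kappa:=\sum k_P$. Then $\kappa(p-1)\le\mu\le3n_m-2$, and \eqref{eq.range}
implies that $\kappa\le3$. Moreover, $p\le n_m$ if $\kappa=3$, and
$p\le\frac32n_m$ if $\kappa=2$.

List the integers $p\|\chi_P(L)\|$ for the inner points, each repeated $k_P$
times, as $y_1,\ldots,y_\kappa$. Then $\ell=\sum y_i$ and $p\nu=\sum y_i^2$.
Replacing $L$ with a multiple, we can assume that $y_1=1$. Since $\nu$ is an
integer, $\kappa\ne1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.CS}
(\ell-1)^2\le(\kappa-1)(\nu p-1)\le2\nu n_m-2.
\end{equation}
On the other hand, \eqref{eq.main} states that $\ell\ge2m-2+\nu$ and
$\ell\ge m\sqrt{2\nu}$.

If $\nu=1$, we obtain $(2m-2)^2\le2m(m-1)$, which is false for $m\ge3$. If
$\nu\ge3$, put $v:=\sqrt{2\nu}\ge\sqrt6$. Then \eqref{eq.CS} gives us
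$(mv-1)^2\le v^2n_m-2$, that is,
\[
m(v^2-2v)-v^2+3\le0.
\]
This is false as well, the left hand side being at least $2v^2-6v+3>0$.

Hence, $\nu=2$ and $\ell\ge2m$, so that
$4n_m-3=(2m-1)^2\le(\kappa-1)(2p-1)$. This inequality rules out $\kappa=2$ and
forces $p=n_m$. Now, \eqref{eq.CS} yields $\ell=2m$, and the equations
$y_2+y_3=2m-1$, $y_2^2+y_3^2=2n_m-1$ show that $\{y_2,y_3\}=\{m-1,m\}$. The
three numbers $y_i$ are distinct. Therefore, there are three inner points
$P_1,P_2,P_3$, each of type $\bA_{p-1}$. The inequality $p\le n_m$ is proved.

\subsubsection*{The three lines}
Assume that $m\ge4$. Since $m(m-1)=-1\bmod p$, the values of $p\|\chi_{P_i}\|$
for $L$ and $L':=mL$ are
\begin{equation}\label{eq.vectors}
(1,m-1,m)\qquad\text{and}\qquad(m,1,m-1),
\end{equation}
respectively. Both classes have $q=m-1<\frac14m^2$. In
Proposition~\ref{prop.split}, we necessarily have $t=1$, and we obtain
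divisors $Z\sim L+H$ and $Z'\sim L'+H$. As $Z\cdot R=Z'\cdot R=2m=\ell$, all
inequalities~\eqref{eq.class} are equalities. Thus, these divisors meet $R$ at
the points $P_i$ only, their vectors of local indices
are~\eqref{eq.vectors}, and for each of their components the local indices
are the integers~$c_{P_i}$.

The conics $\pi_*Z$ and $\pi_*Z'$ are distinct. They have a common component,
as otherwise Lemma~\ref{lem.two} would give $4\ge1+1+(m-1)$. Hence,
$Z=\Gamma_x+\Gamma_y$, and $Z'$ is either $\Gamma_x+\Gamma_z$ or
$\tau\Gamma_x+\Gamma_z$, for some splitting curves of degree~$1$.

The vector of local indices of~$\Gamma_x$ has sum~$m$ and is bounded by
$(1,1,m-1)$. If it is $(1,1,m-2)$, that of~$\Gamma_y$ is $(0,m-2,2)$, and two
distinct lines are tangent at~$P_3$ by Lemma~\ref{lem.two}. If it is
$(0,1,m-1)$, that of~$\Gamma_y$ is $(1,m-2,1)$, and two distinct lines pass
through both $P_2$ and~$P_3$. We conclude that the vectors of $\Gamma_x$,
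$\Gamma_y$, $\Gamma_z$ are
\[
(1,0,m-1),\qquad(0,m-1,1),\qquad(m-1,1,0).
\]
The three lines form a triangle with the vertices~$P_i$, and we take them for
$x=0$, $y=0$, $z=0$.

Identify the local class group at $P_3$ with $\Z/p$ so that $Z$ has class~$m$.
Then $Z'$ has class $m^2=m-1$. If $Z'$ contained $\tau\Gamma_x$, the classes of
$\Gamma_x$ and $\Gamma_y$ would be $1-m$ and $2m-1$. However,
by~\eqref{eq.class}, the class of~$\Gamma_y$ is $0$ or~$\pm1$, whereas
$1<2m-1<p-1$. Hence, $Z'=\Gamma_x+\Gamma_z$, and the relations $L'=mL$ and
$L+(m-1)L'=0$ turn into~\eqref{eq.div}.

\subsubsection*{The equation}
The space $H^0(X,mH)$ is spanned by~$w$ and the forms of degree~$m$. The
divisors in~\eqref{eq.div} are not $\tau$-invariant; hence, they are cut out by
$w-g_1$ and $w-g_2$ for some forms $g_1,g_2$. Taking the norms, we have
\[
g_1^2-f=\lambda_1ab,\qquad g_2^2-f=\lambda_2ac,\qquad
\lambda_1,\lambda_2\in\C^*,
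\]
with $a,b,c$ as in~\eqref{eq.Bm}. Therefore,
\[
(g_1-g_2)(g_1+g_2)=x^{m-1}yz\,h,\qquad
h:=\lambda_1y^{m-1}-\lambda_2xz^{m-2}.
\]
The form $h$ is irreducible, of degree $m-1$. Up to order and constant
factors, the pair $g_1\pm g_2$ is one of
\[
(x^{m-1}y,\ zh),\qquad(x^{m-1}z,\ yh),\qquad(x^{m-2}yz,\ xh).
\]
The local indices of $\Gamma_x$ show that, on the line $x=0$, the form
$g_1^2=f$ is a nonzero multiple of $y^{2m-2}z^2$. This leaves the first pair
only. Thus, the two factors are $2\alpha a$ and $2(\beta b-\gamma c)$, where
$\alpha\beta\gamma\ne0$ and $\lambda_1=4\alpha\beta$, and
\[
f=(\alpha a+\beta b-\gamma c)^2-4\alpha\beta ab.
\]
The homomorphism $(x,y,z)\mapsto(a,b,c)$ of $(\C^*)^3$ is onto. Rescaling the
coordinates, we can make $\alpha=\beta=\gamma=1$, and then $D=B_m$.
\qed

\subsection{Proof of Theorem~\ref{th.few}}\label{s.few}
We use the pigeonhole principle in the following form. If
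$\chi_1,\ldots,\chi_h$ are homomorphisms from a finite group to $\R/\Z$ and
$1/\eta$ is a positive integer, then the proportion of the elements $L$ with
$\|\chi_i(L)\|\le\eta$ for all~$i$ is at least~$\eta^h$.

We can assume that $\cG\ne0$; then $s\ge1$ by Proposition~\ref{prop.split}.
The subgroup $\cG':=\cG\cap\cK'$ has index at most~$3^s$. At least
$\eta^s|\cG'|$ of its elements have $\|\chi_P\|\le\eta$ at all points of
type~$\bA$. Since $\sum N_P\le6m^2$, these elements lie in $\cK'(6\eta)$.
Hence, $|\cG|\le(3/\eta)^s|\cK'(6\eta)|$, and both statements follow from
Corollary~\ref{cor.count}.
\qed

\subsection{Proof of Theorem~\ref{th.linear}}
Now, the number of inner points is not bounded. We will use~\eqref{eq.main} to
show that a bounded number of characters account for almost all of
$\sum N_P$.

Since $3\cK\subset\cK'$, there is a cyclic subgroup $\cG\subset\cK'$ of order
at least $\frac13n$. Define the \emph{weight} of a character
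$\chi\colon\cG\to\R/\Z$ as $w_\chi:=m^{-2}\sum N_P$, the sum running over the
points $P$ of type~$\bA$ such that $\chi_P|_\cG=\chi$. The total weight is at
most~$6$.

Fix a small $\eta\le\eps$, depending on $\eps$ only, with $1/\eta\in\Z$. Choose
a sequence $1=\omega_0>\omega_1>\ldots>0$, depending on $\eta$ only, so that
\[
C_1\omega_{i+1}/\eta^2<\beta_i:=\eta^{h_i},\qquad h_i:=6/\omega_i+\eta^{-2},
\]
where $C_1$ is an absolute constant specified below. For some $i<6/\eta$, the
characters with $\omega_{i+1}<w_\chi\le\omega_i$ have total weight at
most~$\eta$. Fix this~$i$.

Call $\chi$ \emph{heavy} if $w_\chi>\omega_i$ or the order of $\chi$ is at most
$1/\eta$. As $\cG$ is cyclic, there are at most $h_i$ heavy characters. By the
pigeonhole principle of \S\ref{s.few}, the set
\[
\mathcal B:=\{L\in\cG\mid\text{$\|\chi(L)\|\le\eta$ for all heavy $\chi$}\}
\]
has at least $\beta_i|\cG|$ elements.

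Call $\chi$ \emph{light} if it is not heavy and $w_\chi\le\omega_{i+1}$, and
let $\xi$ be the total weight of the light characters. A point contributing
to~$\xi$ has $N_P>1/\eta$; hence, $N_P\le(1+\eta)\mu_P$. By the hypothesis,
\begin{equation}\label{eq.xi}
\xi\le(1+\eta)(\tfrac83-4\eps)\le\tfrac83-\eps.
\end{equation}

Let $F(x)$ be either $\|x\|$ or $\|x\|^2$. Its mean value $\hat F(0)$ is
$\frac14$ or $\frac1{12}$, and its other Fourier coefficients are
$\hat F(j)=O(j^{-2})$. Consider the function
\[
\Delta_F(L):=\sum_{\chi\text{ light}}w_\chi F(\chi(L))-\xi\hat F(0)
 =\sum_{j\ne0}\hat F(j)\sum_{\chi\text{ light}}w_\chi e^{2\pi\mathrm ij\chi(L)}
\]
on~$\cG$. In a cyclic group, at most $|j|$ characters $\chi$ have the same
multiple~$j\chi$. By the orthogonality of characters, the inner sum has mean
square at most $6|j|\omega_{i+1}$. Since $\sum|j|^{-3/2}$ converges, the mean
square of $\Delta_F$ is $O(\omega_{i+1})$. By Chebyshev's inequality, there is
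an absolute constant $C_1$ such that the proportion of the elements of~$\cG$
with $|\Delta_F|>\eta$ for at least one of the two functions~$F$ is at most
$C_1\omega_{i+1}/\eta^2<\beta_i$.

It follows that some $L\in\mathcal B$ has $|\Delta_F(L)|\le\eta$ for both
functions. For this class,
\[
\ell/m^2\le\tfrac14\xi+8\eta,\qquad \nu/m^2\ge\tfrac1{12}\xi-\eta.
\]
The inequality $\ell^2\ge2m^2\nu$, which holds for $L=0$ as well, gives us
$\frac16\xi\le\frac1{16}\xi^2+O(\eta)$, that is,
$\xi(\frac83-\xi)=O(\eta)$. In view of~\eqref{eq.xi}, $\xi=O(\eta/\eps)$.

Consequently, \emph{every} class $L\in\mathcal B$ has
$\ell/m^2\le7\eta+\frac12\xi=O(\eta/\eps)$. If $\eta$ is small enough in terms
of~$\eps$, then $\mathcal B\subset\cK'(\eta(\eps))$, and
Corollary~\ref{cor.count}(2) implies that $\beta_i|\cG|\le3m$. Thus,
$n\le9m/\beta_i$. Since $i<6/\eta$, the number $\beta_i$ is bounded from below
in terms of~$\eps$.
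\qed

\begin{thebibliography}{99}

\bibitem{ACT}
E.~Artal Bartolo, J.~I. Cogolludo, and H.~Tokunaga, \emph{Pencils and infinite
dihedral covers of $\PP^2$}, Proc. Amer. Math. Soc. \textbf{136} (2008),
21--29.

\bibitem{Bannai}
E.~Bannai, \emph{Fundamental groups of the spaces of regular orbits of the
finite unitary reflection groups of dimension~2}, J. Math. Soc. Japan
\textbf{28} (1976), 447--454.

\bibitem{BC}
B.~Bukh and C.~Cox, \emph{Nearly orthogonal vectors and small antipodal
spherical codes}, Israel J. Math. \textbf{238} (2020), 359--388.

\bibitem{CP}
F.~Catanese and F.~Perroni, \emph{Dihedral Galois covers of algebraic
varieties and the simple cases}, arXiv:1609.00905.

\bibitem{CL}
B.~L. Chalmers and G.~Lewicki, \emph{A proof of the Gr\"unbaum conjecture},
Studia Math. \textbf{200} (2010), 103--129.

\bibitem{Cogolludo}
J.~I. Cogolludo, \emph{Fundamental group for some cuspidal curves}, Bull.
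London Math. Soc. \textbf{31} (1999), 136--142.

\bibitem{degt.Oka}
A.~Degtyarev, \emph{Oka's conjecture on irreducible plane sextics},
arXiv:math/0701671.

\bibitem{ACC}
A.~Degtyarev, \emph{On the Artal--Carmona--Cogolludo construction},
arXiv:1301.2105.

\bibitem{DL}
B.~Der\c{e}gowska and B.~Lewandowska, \emph{A simple proof of the Gr\"unbaum
conjecture}, arXiv:2206.09454.

\bibitem{DP}
A.~Dimca and P.~Pokora, \emph{Maximizing curves viewed as free curves},
arXiv:2208.13399.

\bibitem{HS}
M.~Hindry and J.~H. Silverman, \emph{The canonical height and integral points
on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem{Hirano}
A.~Hirano, \emph{Construction of plane curves with cusps}, Saitama Math. J.
\textbf{10} (1992), 21--24.

\bibitem{Oka}
M.~Oka, \emph{Some plane curves whose complements have non-abelian fundamental
groups}, Math. Ann. \textbf{218} (1975), 55--65.

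\bibitem{Persson}
U.~Persson, \emph{Horikawa surfaces with maximal Picard numbers}, Math. Ann.
\textbf{259} (1982), 287--312.

\bibitem{Reid}
M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos.
Pure Math., vol.~46, part~1, Amer. Math. Soc., 1987, pp.~345--414.

\bibitem{Schw}
R.~L.~E. Schwarzenberger, \emph{Vector bundles on the projective plane}, Proc.
London Math. Soc. (3) \textbf{11} (1961), 623--640.

\bibitem{Shimada}
I.~Shimada, \emph{Lattice Zariski $k$-ples of plane sextic curves and
$Z$-splitting curves for double plane sextics}, Michigan Math. J. \textbf{59}
(2010), 621--665.

\bibitem{Shirane}
T.~Shirane, \emph{Double covers and vector bundles of rank two},
arXiv:2010.09243.

\bibitem{Tokunaga}
H.~Tokunaga, \emph{Dihedral coverings of algebraic surfaces and their
application}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4007--4017.

\end{thebibliography}

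\end{document}
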